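\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\IP}[1]{\langle #1\rangle}

\title[Futaki invariants and the Hull-Strominger system]
{A short proof of the vanishing of Futaki invariants for the
Hull-Strominger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

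\begin{document}

\begin{abstract}
Garcia-Fernandez and Gonzalez Molina proved that a solution of the
Hull-Strominger system forces the Futaki invariant of its holomorphic string
algebroid to vanish. We deduce this theorem from the Leibniz rule for the
Dorfman bracket and Stokes' Theorem, without constructing a metric on the
algebroid or computing its curvature. The same argument shows that, under the
$\partial\dbar$-Lemma, the vanishing already follows from slope polystability
of the bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $(X,\Omega)$ is a Calabi-Yau manifold: a compact connected complex
manifold of dimension $n\geq 2$, not necessarily K\"ahler, with a holomorphic
volume form. Fix holomorphic vector bundles $V_0,V_1$ on $X$ and a real number
$\alpha$. A Hermitian form $\omega$ on $X$ and Hermitian metrics $h_j$ on $V_j$
solve the \emph{Hull-Strominger system} \cite{Hull,Strom} when
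\begin{equation}\label{eq:HS}
\begin{split}
F_{h_0}\wedge\omega^{n-1}=0,\qquad F_{h_1}\wedge\omega^{n-1}&=0,\\
d(\|\Omega\|_\omega\,\omega^{n-1})&=0,\\
dd^c\omega-\alpha\tr F_{h_0}\wedge F_{h_0}+\alpha\tr F_{h_1}\wedge F_{h_1}&=0.
\end{split}
\end{equation}
Here $dd^c=2i\partial\dbar$ and $F_{h_j}$ is the Chern curvature. The three
lines are the Hermitian-Einstein equations, the conformally balanced equation
and the Bianchi identity. In the classical case $n=3$, the bundle $V_0$ is a
holomorphic structure on the smooth tangent bundle, and the Chern connection of
$h_0$ is the tangent connection $\nabla$ of the physics literature.

A solution has a \emph{balanced class} in Bott-Chern cohomology,
$$
\fb=[\|\Omega\|_\omega\,\omega^{n-1}]\in H^{n-1,n-1}_{BC}(X,\mathbb R).
$$
Its existence implies that $V_0$ and $V_1$ are $\fb$-polystable of degree zero,
and that $ch_2(V_0)=ch_2(V_1)$ in $H^{2,2}_{BC}(X,\mathbb R)$. We assume this
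last equality from now on. Motivated by a conjecture of Yau, Garcia-Fernandez
and Gonzalez Molina \cite{GG} asked to what extent these conditions are
sufficient, and they found a further necessary condition. This note gives a
short proof of their result.

\subsection{Futaki invariants}

Write $P$ for the bundle of split frames of $V_0\oplus V_1$, and give the Lie
algebra of its structure group the pairing
\begin{equation}\label{eq:pairing}
\IP{\,,}=-\alpha\tr_{V_0}+\alpha\tr_{V_1}.
\end{equation}
We take $\alpha\neq0$, so that the pairing is non-degenerate; the case
$\alpha=0$ is treated in Remark \ref{rem:zero}. These data determine a family of
holomorphic Courant algebroids $\cQ_\fs$, indexed by a set $\mathfrak S$ which
we recall in Section \ref{sec:BC}. Each of them has a \emph{Futaki invariant}
$$
\IP{\cF_\fs,\fb}\colon H^0(X,\End\cQ_\fs)\longrightarrow\mathbb C,
\qquad \varphi\longmapsto\int_X\tr(\varphi R)\wedge\nu,
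$$
where $\nu$ represents $\fb$ and $R$ is the curvature of any Chern connection on
$\cQ_\fs$. The main theorem of \cite{GG} (Theorem 1.2 there for threefolds, and
Theorem 6.2 in any dimension) is the following.

\begin{theorem}[Garcia-Fernandez and Gonzalez Molina]\label{t:main}
If $(\omega,h_0,h_1)$ solves \eqref{eq:HS} and has balanced class $\fb$, then
$\IP{\cF_\fs,\fb}=0$ for some $\fs\in\mathfrak S$, namely for the class of the
algebroid defined by the solution.
\end{theorem}

We prove it for any complex reductive structure group, which also covers
\cite[Theorem 6.12]{GG}. As a by-product we obtain a statement which assumes no
solution, and which we have not found in the literature.

\begin{theorem}\label{t:auto}
Suppose that all holomorphic $(n-2)$-forms on $X$ are closed. If $\fb$ is the
class of a balanced metric and $V_0,V_1$ are $\fb$-polystable of degree zero,
then $\IP{\cF_\fs,\fb}=0$ for every $\fs\in\mathfrak S$.
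\end{theorem}

The hypothesis on $X$ holds if $X$ satisfies the $\partial\dbar$-Lemma, or if it
has no non-zero holomorphic vector field. On such manifolds, therefore, the
invariants cannot give a negative answer to \cite[Question 1.1]{GG}.

\subsection{A primitive for the Futaki form}

The proof in \cite{GG} builds on an observation of de la Ossa, Larfors and
Svanes \cite{OLS}. It equips $\cQ_\fs$ with a possibly indefinite Hermitian
metric $\mathbf G$, computes the curvature of $\mathbf G$ block by block, and
shows that $F_{\mathbf G}\wedge\omega^{n-1}=0$. This last step uses curvature
identities for connections with torsion, the holonomy of the Bismut connection,
and a Yang-Mills equation with torsion. The instanton equation has since been
extended to parallel spinors by da Silva, Garcia-Fernandez, Lotay and S\'a Earp
\cite[Theorem 2.32]{SGLS} (see also \cite{SSV}), and McOrist, Picard and Svanes
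\cite{MPS} have studied a variant of it. All the routes to Theorem \ref{t:main}
known to us pass through this pointwise equation.

Our proof avoids it. For an arbitrary Chern connection, we use the Dorfman
bracket to write down a smooth section $s=Y+r+\xi$ of $\cQ_\fs$ such that
$\dbar s$ is the form $2\tr(\varphi R)$ (Lemma \ref{l:primitive}). In
components, this says that $Y$ is a holomorphic vector field and that
$$
2\tr(\varphi R)=\dbar\xi+2\IP{F_h,r}-2i\,i_Y\partial\omega,
\qquad h=h_0\oplus h_1.
$$
Each of the three terms integrates to zero against
$\|\Omega\|_\omega\,\omega^{n-1}$: the first by Stokes' Theorem, the second by
the Hermitian-Einstein equations, and the third because $Y$ preserves $\Omega$
(Lemma \ref{l:dilaton}). We use no result of \cite{GG}. We do not recover the
pointwise equation for $\mathbf G$, which has other applications in
\cite{GG,GG2}.

The ingredients have precedents. The combination of bracket and divergence in
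Lemma \ref{l:primitive} is modelled on Koszul's formula for the divergence of a
bivector \cite{Koszul}; for divergences on Courant algebroids see \cite{Ga}.
Using a bracket to constrain an Atiyah class is the idea behind the Baum-Bott
vanishing theorem and Beauville's lemma on direct summands of the tangent bundle
\cite[Lemma 3.1]{Be}. Lemma \ref{l:dilaton} is the infinitesimal invariance,
under automorphisms of $(X,\Omega)$, of the dilaton functional
$\int_X\|\Omega\|_\omega\,\omega^n$ of \cite{GRST}.

\section{Background on holomorphic Courant algebroids}\label{sec:background}

This section recalls the objects which appear in Theorem \ref{t:main}. We write
$T$ and $T^*$ for the holomorphic tangent and cotangent bundles. A form
$\gamma\in\Omega^{1,1}$ is identified with the $T^*$-valued $(0,1)$-form
$\bar Z\mapsto i_{\bar Z}\gamma$, so that the Dolbeault operator of $T^*$ is the
usual $\dbar\colon\Omega^{1,0}\to\Omega^{1,1}$.

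\subsection{Holomorphic Courant algebroids}

\begin{definition}\label{d:Courant}
A \emph{holomorphic Courant algebroid} consists of a holomorphic vector bundle
$\cQ$, a non-degenerate holomorphic symmetric pairing $\IP{\,,}$, a holomorphic
bundle map $\pi\colon\cQ\to T$, and a $\mathbb C$-bilinear bracket on the sheaf
of holomorphic sections of $\cQ$. For local holomorphic sections $u,v$ and a
local holomorphic function $f$, one requires
\begin{align}
[u,fv]&=f[u,v]+\pi(u)(f)\,v,\label{eq:Leibniz}\\
[u,v]+[v,u]&=\pi^*d\IP{u,v},\label{eq:sym}
\end{align}
where $\pi^*\colon T^*\to\cQ$ is given by $\IP{\pi^*\xi,u}=\xi(\pi(u))$. One
also requires that $\pi$ preserve brackets and that $[u,\cdot]$ be a derivation
of the bracket and of the pairing.
\end{definition}

Of these axioms, the proof of Theorem \ref{t:main} uses only \eqref{eq:Leibniz}
and \eqref{eq:sym}.

\subsection{Bott-Chern algebroids}\label{sec:BC}

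Let $G$ be a complex reductive group with a non-degenerate invariant symmetric
pairing $\IP{\,,}$ on its Lie algebra, and let $P$ be a holomorphic principal
$G$-bundle on $X$. For a reduction $h$ of $P$ to a maximal compact subgroup, we
denote by $F_h$ the curvature of the Chern connection and by $\partial^h$ the
$(1,0)$-part of its covariant derivative.

\begin{example}[{\cite[Proposition 2.4]{GRT}}]\label{ex:Q}
Let $\tau$ be a real $(1,1)$-form with $dd^c\tau+\IP{F_h\wedge F_h}=0$. Then the
smooth bundle $T\oplus\ad P\oplus T^*$ is a holomorphic Courant algebroid
$\cQ_{\tau,h}$, with Dolbeault operator
\begin{equation}\label{eq:Dol}
\dbar(Y+r+\xi)=\dbar Y+\big(\dbar r+i_YF_h\big)
+\big(\dbar\xi+2\IP{F_h,r}-2i\,i_Y\partial\tau\big),
\end{equation}
quadratic form $\xi(Y)+\IP{r,r}$, map $\pi(Y+r+\xi)=Y$, and bracket
\begin{align*}
[Y+r+\xi,Z+t+\eta]={}&[Y,Z]+\big(\partial^h_Yt-\partial^h_Zr-[r,t]\big)\\
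&+\big(i_Y\partial\eta+\partial i_Y\eta-i_Z\partial\xi
+2\IP{\partial^hr,t}\big).
\end{align*}
With these conventions, $\pi^*\xi=2\xi$.
\end{example}

The $\cQ_{\tau,h}$ are the \emph{Bott-Chern algebroids} of \cite{GRST}. They are
extensions of the Atiyah algebroid $A_P$ by $T^*$, and $\mathfrak S$ is the set
of their classes under Courant algebroid isomorphisms which induce the identity
on $T^*$ and on $A_P$.

\begin{remark}
Example \ref{ex:Q} is part of the statement of Theorem \ref{t:main}. For
completeness we check the properties of its bracket that we use. Identities
\eqref{eq:Leibniz} and \eqref{eq:sym} can be read off the formula, so the only
point is that brackets of holomorphic sections are holomorphic. Put $F=F_h$,
$H=2i\partial\tau$ and $L_Y=i_Y\partial+\partial i_Y$. The section $Y+r+\xi$ is
holomorphic exactly when
$$
\dbar Y=0,\qquad \dbar r=-i_YF,\qquad \dbar\xi=i_YH-2\IP{F,r}.
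$$
Let $Z+t+\eta$ be another such section, and write their bracket as
$[Y,Z]+m+\zeta$. From $\partial^hF=0$, $\partial H=0$ and
$\partial^h\dbar+\dbar\partial^h=[F,\cdot]$ we get
\begin{align*}
\dbar m&=-i_Y\partial^hi_ZF+i_Z\partial^hi_YF=-i_{[Y,Z]}F,\\
\dbar\zeta&=L_Y\dbar\eta-i_Z\partial\dbar\xi
+2\IP{[F,r]+\partial^hi_YF,t}+2\IP{\partial^hr\wedge i_ZF}\\
&=i_{[Y,Z]}H-2\IP{F,m},
\end{align*}
as required.
\end{remark}

\section{Futaki invariants}\label{sec:Futaki}

\subsection{Construction of the primitive}

Let $\cQ$ be a holomorphic vector bundle on $X$. Choose a connection $D$ with
$D^{0,1}=\dbar$, for instance the Chern connection of a metric of any signature,
and let $R$ be the $(1,1)$-part of its curvature. For
$\varphi\in H^0(X,\End\cQ)$ and $\fb=[\nu]\in H^{n-1,n-1}_{BC}(X)$, set
$$
\IP{\cF(\varphi),\fb}=\int_X\tr(\varphi R)\wedge\nu .
$$
In a holomorphic frame $D=d+A$ and $\tr(\varphi R)=\dbar\tr(\varphi A)$. Hence
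$\tr(\varphi R)$ is $\dbar$-closed, and a change of $D$ alters it by a
$\dbar$-exact form. By Stokes' Theorem, the integral depends neither on $D$ nor
on the representative $\nu$.

For a Courant algebroid on a Calabi-Yau manifold, this form becomes exact once
it is mapped into $\cQ$.

\begin{lemma}\label{l:primitive}
Let $\cQ$ be a holomorphic Courant algebroid on $(X,\Omega)$. For every
$\varphi\in H^0(X,\End\cQ)$ there is a smooth section $s$ of $\cQ$ with
$$
\dbar s=\pi^*\tr(\varphi R).
$$
\end{lemma}

\begin{proof}
Define the divergence of a local holomorphic vector field by
$L_Y\Omega=(\dv Y)\Omega$, and put $\dv u=\dv\pi(u)$. For local holomorphic
sections $u,v$ of $\cQ$, the form $\IP{Du,v}$ has type $(1,0)$, and we define a
smooth local section by
\begin{equation}\label{eq:S}
S(u,v)=\pi^*\IP{Du,v}-[u,v]-(\dv u)\,v+(\dv v)\,u .
\end{equation}
The last three terms are holomorphic, so
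\begin{equation}\label{eq:dbarS}
\dbar S(u,v)=\pi^*\IP{Ru,v}.
\end{equation}
For a holomorphic function $f$ we have
\begin{align*}
\IP{D(fu),v}&=f\IP{Du,v}+\IP{u,v}\,df,\\
[fu,v]&=f[u,v]-\pi(v)(f)\,u+\IP{u,v}\,\pi^*df,\\
\dv(fu)&=f\dv u+\pi(u)(f),
\end{align*}
where the second line follows from \eqref{eq:Leibniz} and \eqref{eq:sym}. The
two terms in $df$ cancel in $S(fu,v)$. Using \eqref{eq:Leibniz} once more, we
find
$$
S(fu,v)=fS(u,v)+\pi(v)(f)\,u-\pi(u)(f)\,v=S(u,fv).
$$
Thus $S(u,v)$ depends only on the tensor $u\otimes v$. If $e_j$ is a local
holomorphic frame and $\IP{e_j,e^k}=\delta_j^k$, the tensor
$\sum_j\varphi e_j\otimes e^j$ is independent of the frame. Therefore
\begin{equation}\label{eq:s}
s=\sum_jS(\varphi e_j,e^j)
\end{equation}
is a global section, and \eqref{eq:dbarS} gives
$\dbar s=\pi^*\sum_j\IP{R\varphi e_j,e^j}=\pi^*\tr(\varphi R)$.
\end{proof}

\subsection{Vanishing for solutions of the Hull-Strominger system}

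One more identity is needed, which does not involve the bundles.

\begin{lemma}\label{l:dilaton}
Let $\omega$ be a Hermitian form on $(X,\Omega)$ such that
$\nu=\|\Omega\|_\omega\,\omega^{n-1}$ is closed. Then every holomorphic vector
field $Y$ on $X$ satisfies
$$
\int_Xi_Y\partial\omega\wedge\nu=0 .
$$
\end{lemma}

\begin{proof}
The function $\dv Y$ is holomorphic, hence constant. It is zero because
$(\dv Y)\,\Omega\wedge\bar\Omega=L_Y(\Omega\wedge\bar\Omega)$ is exact. Put
$f=\|\Omega\|_\omega$. Since $f^2\omega^n$ is a constant multiple of
$\Omega\wedge\bar\Omega$, we have $L_Y(f^2\omega^n)=0$, that is,
$Y(f)\,\omega^n=-\frac12fL_Y(\omega^n)$. Consequently
$$
L_Y(f\omega^n)=\tfrac12fL_Y(\omega^n)=\tfrac n2\,L_Y\omega\wedge\nu
=\tfrac n2\big(d(i_Y\omega\wedge\nu)+i_Y\partial\omega\wedge\nu\big),
$$
where the last step uses Cartan's formula, $d\nu=0$, and the type of $\nu$. The
left hand side is exact, so the claim follows by integration.
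\end{proof}

We can now prove the main theorem, with $G$ and $P$ as in Section \ref{sec:BC}.

\begin{theorem}\label{t:general}
Suppose that a Hermitian form $\omega$ and a reduction $h$ of $P$ satisfy
$$
F_h\wedge\omega^{n-1}=0,\qquad d(\|\Omega\|_\omega\,\omega^{n-1})=0,\qquad
dd^c\omega+\IP{F_h\wedge F_h}=0,
$$
and let $\fb$ be the class of $\nu=\|\Omega\|_\omega\,\omega^{n-1}$. Then
$\IP{\cF(\varphi),\fb}=0$ for all $\varphi\in H^0(X,\End\cQ_{\omega,h})$.
\end{theorem}

\begin{proof}
Let $s=Y+r+\xi$ be the section given by Lemma \ref{l:primitive}. Compare the
components of $\dbar s=\pi^*\tr(\varphi R)$ using \eqref{eq:Dol}. The
$T$-component says that $Y$ is holomorphic, and the $T^*$-component reads
$$
2\tr(\varphi R)=\dbar\xi+2\IP{F_h,r}-2i\,i_Y\partial\omega .
$$
Wedge with $\nu$ and integrate. The first term gives zero since $d\nu=0$, the
second since $F_h\wedge\nu=0$, and the third by Lemma \ref{l:dilaton}.
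\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
With the pairing \eqref{eq:pairing} and $h=h_0\oplus h_1$, the system
\eqref{eq:HS} is the hypothesis of Theorem \ref{t:general}. Take $\fs$ to be the
class of $\cQ_{\omega,h}$.
\end{proof}

\begin{remark}\label{rem:zero}
For $\alpha=0$ the pairing \eqref{eq:pairing} vanishes and there is no Courant
algebroid. Formula \eqref{eq:Dol} with $\tau=\omega$ still defines a holomorphic
bundle, and the conclusion holds for it. Indeed, $\omega$ is then pluriclosed
and conformally balanced, hence K\"ahler \cite{IP}, so this bundle is
$A_P\oplus T^*$. A block diagonal connection shows that the invariant of a
direct sum vanishes if and only if those of both summands do. Now $T^*$ is a
summand of $T\oplus T^*$, to which Theorem \ref{t:general} applies with $G$
trivial. The theorem also applies to $P\times_XP$, with reduction $(h,h)$ and
pairing $\tr\oplus(-\tr)$. By \eqref{eq:Dol}, that algebroid is the holomorphic
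direct sum of $\{Y+(r,r)\}\cong A_P$ and $\{(r,-r)+\xi\}$.
\end{remark}

\subsection{Vanishing without a solution}

In the proof above, the same metric $\omega$ had to enter the Bianchi identity
and the balanced class only to dispose of the term containing $Y$. We finish by
computing $Y$, which turns out to be zero in many cases.

\begin{proof}[Proof of Theorem \ref{t:auto}]
Represent $\fs$ by some $\cQ_{\tau,h}$, fix a holomorphic endomorphism
$\varphi$, and let $s=Y+r+\xi$ be the section \eqref{eq:s}. For local
holomorphic vector fields $Z,W$, Cartan's formulae give
$$
d(i_Zi_W\Omega)=i_{[Z,W]}\Omega+(\dv Z)\,i_W\Omega-(\dv W)\,i_Z\Omega .
$$
Applying $\pi$ to \eqref{eq:S} and \eqref{eq:s}, we obtain
$$
i_Y\Omega=-d\beta,\qquad
\beta=\sum_ji_{\pi(\varphi e_j)}\,i_{\pi(e^j)}\Omega .
$$
The form $\beta$ is independent of the frame, so it is a global holomorphic
$(n-2)$-form. By hypothesis it is closed, and therefore $Y=0$. Now
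\eqref{eq:Dol} yields
$$
\dbar r=0,\qquad 2\tr(\varphi R)=\dbar\xi+2\IP{F_h,r}.
$$
Write $\fb=[\omega_0^{n-1}]$ with $\omega_0$ balanced. By the theorem of Li and
Yau \cite{LY}, a bundle which is polystable of degree zero with respect to a
Gauduchon metric $\omega_0$ has a Hermitian metric whose curvature satisfies
$F\wedge\omega_0^{n-1}=0$. Applied to $V_0$ and $V_1$, this gives a reduction
$h'$ of $P$ with $F_{h'}\wedge\omega_0^{n-1}=0$. We have $F_h=F_{h'}+\dbar a$
for some $a\in\Omega^{1,0}(\ad P)$, and so
$$
2\tr(\varphi R)=\dbar\big(\xi+2\IP{a,r}\big)+2\IP{F_{h'},r}.
$$
Both terms integrate to zero against $\omega_0^{n-1}$.
\end{proof}

\begin{remark}
If $\beta$ is a holomorphic $(n-2)$-form, then $d\beta=\partial\beta$ is a
holomorphic $(n-1)$-form. Under the $\partial\dbar$-Lemma it is
$\partial\dbar$-exact, hence zero by type. It is also zero when $H^0(X,T)=0$,
since $\Lambda^{n-1}T^*\cong T$. This justifies the two cases mentioned after
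Theorem \ref{t:auto}. We do not know whether the hypothesis on $(n-2)$-forms can
be dropped.
\end{remark}

\end{document}
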